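\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk*}{Remark}

\newcommand{\Mot}{\mathrm{Mot}^{\mathrm{loc}}}
\newcommand{\U}{\mathcal U_{\mathrm{loc}}}
\newcommand{\Catperf}{\mathrm{Cat}^{\mathrm{perf}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\KH}{\mathit{KH}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Q}{\mathbb Q}
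\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}

\title{$\Mot$ is not compactly generated, even with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Efimov and Ramzi showed that localizing motives fail to be compactly generated. We prove that this failure survives every nonzero Bousfield localization, and every change of coefficients that does not annihilate $K(\Z)$.
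\end{abstract}

\section*{Introduction}
The category $\Mot$ of Blumberg, Gepner and Tabuada \cite{BGT} receives the universal finitary localizing invariant $\U$. By Efimov's rigidity theorem \cite{rigidity} it is dualizable and self-dual. Hence, for a presentable stable category $\cC$, the category $\Mot\otimes\cC$ of motives with coefficients in $\cC$ is also the category of finitary localizing invariants with values in $\cC$. Rational, $p$-complete and chromatically localized motives are all of this form.

Efimov showed that the relative category $\Mot_{\Q[x]}$ is not compactly generated \cite[Corollary 12.11]{rigidity}. Ramzi \cite{ramzi} then proved the same for $\Mot_R$ whenever $R$ is a connective $\E_2$-ring with $R_\Q\neq0$, and in particular for $\Mot$. Both proofs detect the failure in rational Hochschild homology, which vanishes with torsion coefficients. A change of coefficients may moreover create new compact objects, so one could hope that compact generation returns after completing at a prime, or after a chromatic localization. We show that it does not.

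\begin{thm*}
Let $R$ be an $\E_2$-ring spectrum and $\cC$ a compactly generated stable category. The category $\Mot_R\otimes\cC$ is not compactly generated in either of the following cases.
\begin{enumerate}
\item[(a)] $R$ is connective, some ring map $\pi_0R\to O$ to a discrete valuation ring has a nonzero non-unit in its image, and $K(\kappa)\otimes\cC\neq0$, where $\kappa$ is the residue field of $O$.
\item[(b)] $R$ has an $\E_2$-map to a Lubin--Tate theory $E$ of height $n\neq1$, and $\cC=\Mod_F$, where $F$ is a Morava $K$-theory $E/\mathfrak m$ if $n\geq2$, and $F=\Q$ if $n=0$.
\end{enumerate}
\end{thm*}

A Lubin--Tate theory of height $0$ means $KU\otimes\kappa$ for a field $\kappa$ of characteristic $0$. A connective $R$ with $R_\Q\neq0$ maps to one, so (b) contains Ramzi's theorem and shows that it persists rationally. The hypothesis on $R$ in (a) holds whenever $\pi_0R$ is noetherian of positive dimension, and the hypothesis on $\cC$ holds whenever $\Z\otimes\cC\neq0$. Over the sphere, the two cases together reach every chromatic height.

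\begin{cor*}
\begin{enumerate}
\item For every nonzero spectrum $X$, the Bousfield localization $\Mot\otimes\Sp_X$ is not compactly generated. This includes $p$-complete, $K(n)$-local and $T(n)$-local motives, for all $p$ and $n$.
\item $\Mot\otimes\cC$ is not compactly generated for any presentable stable $\cC$ with $K(\Z)\otimes\cC\neq0$. This includes modules over any nonzero connective ring spectrum, dg ring or $\E_\infty$-ring.
\item For $\cC$ compactly generated, $\Mot_\Z\otimes\cC$ is compactly generated only if it is zero.
\end{enumerate}
\end{cor*}

\begin{rmk*}
The optimal statement would be that $\Mot\otimes\cC$ is compactly generated only for $\cC=0$. We fall short of it only when $K(\Z)\otimes\cC=0$, where we treat Bousfield localizations and Morava $K$-theories but not arbitrary $\cC$. Case (a) says nothing when $\pi_0R$ is a field. We also do not settle the expectation of \cite{ramzi} that no nonzero base $R$ has compactly generated motives.
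\end{rmk*}

For (a), we show that compact objects, whatever the coefficients, cannot see nilpotent extensions after $\mathbb A^1$-localization. The tools are the excision theorem of Land and Tamme \cite{LT} and Efimov's theorem that $\U$ preserves products. We then exhibit a nilpotent extension that motives do see. This last step is modelled on Efimov's discovery that $\mathbb A^1$-local motives over $\Q[x]$ are not truncating \cite[\S12]{rigidity}, but it uses no Hochschild homology. Case (b) rests on an Euler class computation in the cyclic bar construction of Hesselholt and Madsen \cite{HM1,HM2}. In height $0$ we combine it with spreading out over the sphere, an idea taken from Mathew's proof \cite{akhil} of Kaledin's degeneration theorem.

\section*{Conventions}
Categories are $\infty$-categories and algebras are $\E_1$-algebras \cite{HA}. Our notation for motives and dualizable categories is that of \cite{ramzi}. We write $X\otimes\cC\neq0$ if the spectrum $X$ does not annihilate every object of $\cC$. A map is $n$-connective if its fiber is. For a map of algebras $\varphi:A\to A'$ we put
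\[Z(\varphi)=\fib(\U(A)\to\U(A')).\]
Internal left adjoints, i.e.\ functors with a colimit-preserving right adjoint, preserve compact objects and are stable under $-\otimes\cC$. Base change $\Mot_R\to\Mot_{R'}$ is an example.

\section{Preliminaries}
We rely on two theorems from the literature.

\begin{thm}[Efimov]\label{thm:efimov}
Let $A$ be an $\E_\infty$-ring.
\begin{enumerate}
\item $\Mot_A$ is rigid \cite[Theorem 0.3]{rigidity}. Hence $\HH(-/A):\Mot_A\to\Mod_A$ is an internal left adjoint. As in any dualizable category, products in $\Mot_A$ distribute over filtered colimits \cite[\S1]{efimov}.
\item $\U:\Catperf_A\to\Mot_A$ preserves infinite products \cite[\S4]{rigidity}.
\item $A\mapsto\Mot_A$ preserves filtered colimits, as a functor to dualizable categories \cite[Proposition 5.3]{rigidity}.
\end{enumerate}
\end{thm}

For the rest of this section $O$ is any commutative ring.

\begin{thm}[{Land--Tamme \cite[\S1]{LT}}]\label{thm:LT}
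Let $A=A'\times_{B'}B$ be a pullback of $O$-algebras. Then $Q=A'\otimes_AB$ is an $O$-algebra in such a way that the evident maps $A'\to Q$, $B\to Q$ and $Q\to B'$ are algebra maps, and
\[\U(A)\simeq\U(A')\times_{\U(Q)}\U(B)\quad\text{in }\Mot_O.\]
\end{thm}

We need an explicit form of $\mathbb A^1$-localization (compare \cite{rigidity}). In $\Mot$, set
\[N=\fib(\ev_0:\U(\Sph[s])\to\one),\qquad C=\cofib(\ev_1:N\to\one),\qquad L=\colim_j C^{\otimes j},\]
where the transition maps come from $\one\to C$. We use the same letters over any base.

\begin{lm}\label{lm:L}
We have $L\otimes N=0$, and $L\to L\otimes L$ is an equivalence. For an $\mathbb N$-graded algebra $A$, the map $L\otimes\U(A_0)\to L\otimes\U(A)$ is an equivalence.
\end{lm}
\begin{proof}
The map $s\mapsto s\otimes s$ induces a section of $\mathrm{id}\otimes\ev_1:N\otimes N\to N$. So $N\to N\otimes C$ is null and $N\otimes L=0$. It follows that $L\simeq L\otimes C\simeq L\otimes L$, and that $\ev_0$ and $\ev_1$ agree after tensoring with $L$. Now use the map $A\to A[s]$ that multiplies weight $w$ by $s^w$.
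\end{proof}

A \emph{connective category} is an $\cA\in\Catperf_O$ with a set of generators whose mapping spectra are connective. Its \emph{heart} consists of the retracts of finite sums of generators. Then $\cA$ has a bounded weight structure with this heart, and is the free stable category on the additive category given by the heart \cite{sosnilo}. We use homological indexing: $\map(x,y)$ is $(b-a)$-connective if $x$ has weights $\leq a$ and $y$ has weights $\geq b$.

The next proof shortens complexes uniformly, in the spirit of the proofs that $K$-theory preserves products \cite{KW,efimov}.

\begin{prop}\label{prop:products}
For $i\geq1$, let $\varphi_i:A_i\to A_i'$ be an $i$-connective map of connective $O$-algebras and let $\cB_i$ be a connective category. Then
\[\bigoplus_i Z(\varphi_i)\otimes\U(\cB_i)\longrightarrow\prod_i Z(\varphi_i)\otimes\U(\cB_i)\]
is an equivalence in $\Mot_O$.
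\end{prop}
\begin{proof}
Start with any family $(\cA_i)$ of connective categories. Let $\cG\subset\prod_i\bigoplus_{j\in\Z}\cA_i$ consist of the families $(g^i_j)$ for which there is a $b$, independent of $i$ and $j$, such that $g^i_j$ has weights in $[j-b,j+b]$. Let $\cF$ be the category of families $x=(x^i)$ of finitely filtered objects
\[0\to\cdots\to x^i_j\to x^i_{j+1}\to\cdots\to x^i_\infty\]
of $\cA_i$ with $\gr x\in\cG$. Let $\cF_0\subset\cF$ be the kernel of $x\mapsto x_\infty$.

\emph{Step 1: $\cF/\cF_0\simeq\prod_i\cA_i$.} Weight filtrations give essential surjectivity. For $y\in\cF$ put $y(m)_j=y_{j+m}$, so that $y\to y(m)$ has cofiber in $\cF_0$. Let $b$ be a bound for both $x$ and $y$. The cofiber of $\map(x^i,y^i(m))\to\map(x^i_\infty,y^i_\infty)$ is a finite extension of the spectra $\map(\gr_jx^i,\,y^i_\infty/y^i_{j+m})$, so it is $(m+1-2b)$-connective. Therefore
\[\colim_m\map(x,y(m))\simeq\map(x_\infty,y_\infty).\]
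This shows that the ind-object $(y(m))_m$ is the localization of $y$ away from $\cF_0$, and gives full faithfulness.

\emph{Step 2: $\U$ inverts $\gr:\cF\to\cG$ and $\ev:\cF_0\to\cG$, where $\ev(x)=(x^i_j)$.} The functor $\gr$ has a section $\sigma$ given by split filtrations. As $\U$ is finitary, we may fix a sequence $(\ell_i)$ and restrict to objects with $\gr_jx^i=0$ for $|j|>\ell_i$. Put $x^{\leq m}_j=x_{\min(j,m)}$. In the $i$-th factor, sum the cofiber sequences
\[x^{\leq m-1}\to x^{\leq m}\to\sigma(\gr_mx)\]
over $|m|\leq\ell_i$. Direct sums do not change the bound $b$, so we obtain a cofiber sequence of $O$-linear endofunctors $S\to S\oplus\mathrm{id}\to\sigma\gr$. By additivity, $\U(\sigma\gr)$ is the identity.

For $x\in\cF_0$ we have $\Sigma x_j=x_\infty/x_j$, so $x_j$ has weights in $[j-b,j+b]$ and $\ev$ does land in $\cG$. Zero transition maps define a section of $\ev$. The same argument now applies, using the subobjects of $x$ obtained by replacing $x_j$ with $0$ for $j<m$.

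\emph{Step 3.} Let $\cG_{\geq r}$ be the category $\cG$ of the family $(\cA_i)_{i\geq r}$, and put $\cG_\infty=\colim_r\cG_{\geq r}$. By Theorem~\ref{thm:efimov}(2),
\[\cofib\Big(\bigoplus_i\U(\cA_i)\to\prod_i\U(\cA_i)\Big)\simeq\colim_r\U\Big(\prod_{i\geq r}\cA_i\Big).\]
By Steps 1 and 2, this is the cofiber of a map $\U(\cG_\infty)\to\U(\cG_\infty)$, naturally in heart-preserving functors.

Apply this to $\cA_i=\Perf(A_i)\otimes\cB_i\to\cA_i'=\Perf(A_i')\otimes\cB_i$. It remains to see that $\cG_\infty\to\cG'_\infty$ is an equivalence. On objects with weights in $[j-b,j+b]$, the $i$-th functor is $(i-2b)$-connective on mapping spectra. This gives full faithfulness in the colimit. Finally, $\cG'_\infty$ is generated by families with $b=0$, and these are retracts of objects in the image.
\end{proof}

After $\mathbb A^1$-localization, the categories $\cB_i$ can absorb arbitrary finite coefficients.

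\begin{lm}\label{lm:models}
For every finite spectrum $X$, the motive $L\otimes X\in\Mot_O$ is a retract of the motive of a connective category.
\end{lm}
\begin{proof}
Let $\cW$ be the class of such retracts. It is closed under tensor products.

\emph{Cofibers.} Given a heart-preserving functor $\cB\to\cB'$, we construct a heart-preserving functor $\cB'\to\cB''$ with $\U(\cB'')=\cofib(\U(\cB)\to\U(\cB'))$; compare \cite{RSW}. Let $\Gamma\subset\Ind(\cB)$ be the thick subcategory generated by countable sums of objects of the heart. It is connective, and $\U(\Gamma)=0$ by the Eilenberg swindle. Let $\cB''$ be the pushout $\Gamma\sqcup_\cB\cB'$. It is freely generated by the pushout of the hearts, hence connective.

We have $\Ind(\cB'')=\Ind(\Gamma)\times_{\Ind(\cB)}\Ind(\cB')$ along the restriction functors. The projection to $\Ind(\cB')$ has a fully faithful left adjoint, because $\Ind(\Gamma)\to\Ind(\cB)$ has one. So $\cB'\to\cB''$ is fully faithful with quotient $\Gamma/\cB$, and $\U(\cB'')$ is the required cofiber.

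Applying this to $(\ev_0,\ev_1):O[s]\to O\times O$ realizes $\one\to C$ by a heart-preserving functor. Taking the colimit of its tensor powers gives $L\in\cW$. Applying it to $\Perf(O)\to0$ gives $\Sigma L\in\cW$.

\emph{Desuspension.} Let $B$ be the sequential colimit of copies of $O[s]$ along $s\mapsto3s^2-2s^3$. Then $L\otimes\U(B)\simeq L$. Evaluation at $0$ and $1$ defines a surjection $B\to O\times O$. Let $I$ be its kernel and put $B_0=O+I=B\times_{O\times O}O$.

The transition map sends $s(1-s)$ into the ideal $(s(1-s))^2$. Hence $I$ is the colimit of a sequence of multiplication maps $B\xrightarrow{a_1}B\xrightarrow{a_2}\cdots$ with $a_m\in I$. Since $a_mB\subset B_0$, it is also the colimit of $B_0\xrightarrow{a_1}B_0\xrightarrow{a_2}\cdots$. So $B\otimes_{B_0}I\simeq I$ and $B\otimes_{B_0}O\simeq O\times O$. Theorem~\ref{thm:LT} yields
\[L\otimes\U(B_0)\simeq L\times_{L\oplus L}L\simeq L\oplus\Sigma^{-1}L.\]
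Thus $\Sigma^{-1}L\in\cW$, and the conclusion of the lemma is invariant under shifting $X$.

\emph{Attaching cells.} By induction we may assume that $X=\cofib(\Sph\to X')$, where $L\otimes X'$ is a retract of $\U(\cB)$ with $\cB$ connective. The resulting map $\xi:\one\to L\otimes X'\to\U(\cB)$ is a class $[b_1]-[b_2]\in K_0(\cB)$ with $b_1,b_2$ in the heart. Consider the functor $\Perf(O\times O)\to\cB\times\Perf(O)$ sending the two generators to $(b_1,O)$ and $(b_2,O)$. On motives its cofiber is $\cofib(\xi)$, which therefore lies in $\cW$. By Lemma~\ref{lm:L}, $L\otimes X$ is a retract of $L\otimes\cofib(\xi)$.
\end{proof}

Compactness enters case (a) only through the following consequence.

\begin{cor}\label{cor:key}
Let $\cC$ be compactly generated and let $M\in\Mot_O\otimes\cC$ be compact. There is an $n$ such that $\map(M,L\otimes Z(\varphi)\otimes c)=0$ for all $c\in\cC$ and all $n$-connective maps $\varphi$ of connective $O$-algebras.
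\end{cor}
\begin{proof}
Otherwise, absorbing shifts into $c$, we find nonzero maps $M\to Y_i=L\otimes Z(\varphi_i)\otimes c_i$ with $\varphi_i$ $i$-connective. This contradicts compactness once we know that $\bigoplus Y_i\to\prod Y_i$ is an equivalence.

Identify $\Mot_O\otimes\cC$ with the category of exact functors $(\cC^\omega)^{\mathrm{op}}\to\Mot_O$, where sums and products are pointwise. The value of $Y_i$ at $d$ is $L\otimes Z(\varphi_i)\otimes X_i$ with $X_i=\map(d,c_i)$. Sums and products both distribute over filtered colimits, so we may assume that all the spectra $X_i$ are finite. Now apply Lemma~\ref{lm:models} and Proposition~\ref{prop:products}.
\end{proof}

\section{The proof}
We first remove the connectivity bound from Corollary~\ref{cor:key}.

\begin{thm}\label{thm:nil}
Let $O$ be a commutative ring, $\cC$ a compactly generated stable category and $M\in\Mot_O\otimes\cC$ a compact object. Let $\varphi$ be a map of connective $O$-algebras such that $\pi_0\varphi$ is surjective with nilpotent kernel. Then $\map(M,L\otimes Z(\varphi)\otimes c)=0$ for all $c\in\cC$.
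\end{thm}
\begin{proof}
Call a map of connective algebras \emph{invisible} if it satisfies the conclusion. Invisible maps satisfy two-out-of-three.

Let $\varphi:A\to A'$ be a square-zero extension by an $m$-connective bimodule $J$, with $m\geq0$. Then $A=A'\times_{A'\oplus\Sigma J}A'$, and Theorem~\ref{thm:LT} gives algebra maps
\[A'\xrightarrow{\ \iota\ }Q=A'\otimes_AA'\xrightarrow{\ \psi\ }A'\oplus\Sigma J\]
with $Z(\varphi)\simeq Z(\iota)$. The composite $\psi\iota$ is a section of the projection, so $L\otimes Z(\psi\iota)=0$ by Lemma~\ref{lm:L}. Thus $\varphi$ is invisible if $\psi$ is.

The fibers of $\iota$ and $\psi\iota$ are $J\otimes_AA'$ and $J$. The map between them is a retraction of $J\to J\otimes_AA'$, whose fiber is $J\otimes_AJ$. Hence $\fib(\psi)\simeq\Sigma^2J\otimes_AJ$, as in \cite[\S2]{LT}. We have shown:
\begin{itemize}
\item[$(*)$] if all $(2m+2)$-connective maps are invisible, then so are all square-zero extensions by $m$-connective bimodules.
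\end{itemize}

Now let $m\geq2$, suppose that all $(m+1)$-connective maps are invisible, and let $A\to A'$ be $m$-connective. Factor it through
\[\widetilde A=A'\times_{\tau_{\leq2m-1}A'}\tau_{\leq2m-1}A.\]
The map $A\to\widetilde A$ is $(2m-1)$-connective, hence invisible. The fiber of $\widetilde A\to A'$ lies in degrees $[m,2m-1]$, so this map is a square-zero extension \cite[Theorem 7.4.1.23]{HA}, and it is invisible by $(*)$. Descending induction, starting from Corollary~\ref{cor:key}, shows that all $2$-connective maps are invisible.

By $(*)$ with $m=0$, all square-zero extensions by connective bimodules are then invisible. In particular $A\to\tau_{\leq1}A\to\pi_0A$ is invisible for every connective $A$, and so is every surjection of discrete algebras with nilpotent kernel. Two-out-of-three finishes the proof.
\end{proof}

The motives in this theorem need not vanish. For an $\E_2$-ring $R$ and $x\in\pi_0R$, let $A_r$ be the free $R$-algebra on the pointed module $R\to R/x^r$. Its formation commutes with base change. Over a commutative ring $O$ it is the dg algebra $O\langle y\rangle$ with $|y|=1$ and $dy=x^r$, and a map out of it is a nullhomotopy of $x^r$. For $r'\geq r$, the natural map $A_{r'}\to A_r$ sends $y$ to $x^{r'-r}y$.

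\begin{prop}\label{prop:nonzero}
Let $O$ be a discrete valuation ring with residue field $\kappa$, and let $x\in O$ be a nonzero non-unit. If $c\in\cC$ is compact and $K(\kappa)\otimes c\neq0$, then
\[L\otimes Z(A_4\to A_1)\otimes c\neq0\quad\text{in }\Mot_O\otimes\cC.\]
\end{prop}
\begin{proof}
We work over $O$. There is a cofiber sequence of bimodules
\[\Sigma A_r\otimes A_r\to A_r\otimes A_r\to A_r.\]
It shows that an $A_r$-module which is perfect over $O$ is perfect over $A_r$. It also shows that the bimodule endomorphisms of $A_r$ are the fiber of a map $A_r\to\Sigma^{-1}A_r$. Since $x^r$ kills $\pi_*A_r$, multiplication by $x^{2r}$ is null on the bimodule $A_r$.

Let $A_2$ act on $O/x$ through $A_2\to A_1\to O/x$, and let $\cD$ be the thick subcategory of left $A_2$-modules generated by $O/x$. Write $\KH(-)=\map(\one,L\otimes\U(-))$ and consider
\[\KH(\cD)\xrightarrow{\ \alpha\ }\KH(\cD\otimes\Perf(A_4))\xrightarrow{\ \beta\ }\KH(\cD\otimes\Perf(A_1))\xrightarrow{\ \gamma\ }\KH(\kappa).\]
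Here $\gamma$ comes from the forgetful functor $\cD\to\Perf(O)$ and the map $A_1\to\kappa$. By homotopy invariance \cite{quillen}, $\KH$ agrees with $K$ on regular noetherian rings.

\emph{The map $\alpha$ is an equivalence.} Write $\cD=\Perf(B)$. As $x^4$ is null on the identity functor of $A_2$-modules, it is null on the bimodule $B$. The algebra $B\otimes A_4$ is free on the pointed $B$-bimodule $B/x^4\simeq B\oplus\Sigma B$. It is therefore the tensor algebra of $\Sigma B$ over $B$, and Lemma~\ref{lm:L} applies.

\emph{The composite $\gamma\beta\alpha$ is null.} The functor $\cD\to\Perf(O)$ lands in torsion complexes. By localization and d\'evissage \cite{quillen}, the composite factors through $K(\kappa)\to K(O)\to K(\kappa)$, the transfer followed by reduction. This map is induced by the bimodule $\kappa\otimes_O\kappa$, an extension of $\kappa$ by $\Sigma\kappa$, so it is null by additivity.

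\emph{The image of $\pi_0\gamma$ contains $1$.} As $O/x$ is perfect over $A_2$, the category $\cD\otimes\Perf(A_1)$ is the thick subcategory of $(A_2,A_1)$-bimodules generated by $O/x\otimes A_1$, with $A_2$ acting on the first factor.

Any two algebra maps from $A_1$ to an algebra $T$ become homotopic on $A_2$. Indeed, they differ by a class in $\pi_1T$, restriction multiplies this class by $x$, and $x=0$ in $\pi_0T$. Apply this to $T=\End_{A_1}(O/x\otimes A_1)$ and the left actions of $A_1$ on the two factors. It follows that our generator is equivalent to the bimodule $A_1/x$. Since $x^2$ is null on the bimodule $A_1$, the latter is a retract of $A_1/x^2$, and so lies in $\cD\otimes\Perf(A_1)$. Its class maps to $[\kappa]=1$ under $\gamma$.

Suppose that the motive in the statement vanishes, and put $\Lambda=\End(c)$. Then $\beta\otimes\Lambda$ is an equivalence, so $\gamma\otimes\Lambda$ is null. Hence the unit of $K(\kappa)\otimes\Lambda=\map(c,K(\kappa)\otimes c)$ is zero. This forces $K(\kappa)\otimes c=0$, a contradiction.
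\end{proof}

\begin{proof}[Proof of the Theorem, case (a)]
Choose $x\in\pi_0R$ mapping to a nonzero non-unit of $O$, and a compact $c$ with $K(\kappa)\otimes c\neq0$. The object $W=L\otimes Z(A_4\to A_1)\otimes c$ of $\Mot_O\otimes\cC$ is base changed from $R$. If $\Mot_R\otimes\cC$ were compactly generated, $W$ would be a colimit of compact objects. On $\pi_0$ the map $A_4\to A_1$ is $O/x^4\to O/x$, so by Theorem~\ref{thm:nil} every map from a compact object to $W$ is null. Thus $W=0$, contradicting Proposition~\ref{prop:nonzero}.
\end{proof}

At heights $n\geq2$ the spectrum $K(\kappa)$ is acyclic \cite{mitchell}, and we need another obstruction. It comes from the map
\[f:P=\Sph[s]\longrightarrow\overline P=\Sph[s]/s^2.\]
The next lemma is an instance of Efimov's result that proper categories are nuclear \cite[\S3]{rigidity}.

\begin{lm}\label{lm:trace}
There are $Y\in\Mot$ and maps $\varepsilon:\U(P)\otimes Y\to\one$ and $\eta:\one\to Y\otimes\U(\overline P)$ such that $\U(f)\simeq(\varepsilon\otimes\mathrm{id})(\mathrm{id}\otimes\eta)$.
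\end{lm}
\begin{proof}
Let $\mathcal Y$ be the thick subcategory of left $P$-modules generated by $\overline P$, and let $Y=\U(\mathcal Y)$. Since $\overline P$ is a finite spectrum, $\otimes_P$ defines $\varepsilon$, and $\mathcal Y\otimes\Perf(\overline P)$ is the thick subcategory of $(P,\overline P)$-bimodules generated by $\overline P\otimes\overline P$. The cofiber sequence $P\otimes P\to P\otimes P\to P$ shows that this subcategory contains $\overline P\otimes_P\overline P$. It therefore contains the retract $\overline P$, which defines $\eta$. The composite is induced by $-\otimes_P\overline P$, as required.
\end{proof}

\begin{prop}\label{prop:euler}
Let $F$ be $KU^\wedge_p$, or an $E$-algebra $E/\mathfrak m$ for a Lubin--Tate theory $E$ of height $n\geq2$. Then $F\otimes\THH(f)$ does not factor, in $\Mod_F^{BS^1}$, through an object $V$ whose underlying $F$-module is perfect.
\end{prop}
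\begin{proof}
Suppose that it does. Choose a complex orientation, so that $\pi_0F^{hS^1}=\pi_0F[[t]]$, a noetherian domain. The spectrum $V^{hS^1}$ is $t$-complete and $V^{hS^1}/t\simeq V$. By Nakayama's lemma its homotopy groups, which are $2$-periodic, are finitely generated over $\pi_0F[[t]]$. So a single nonzero $g\in\pi_0F[[t]]$ kills all of their torsion.

By \cite[\S7]{HM1} and \cite[\S3]{HM2}, the weight $w$ summand of $\THH(f)$ is induced from the $C_w$-map $\Delta^{w-1}_+\to\Delta^{w-1}/\partial\Delta^{w-1}$. This is the inclusion $S^0\to S^{\rho}$, where $\rho$ is the reduced real regular representation. Take $w=p^k$ and compose with $S^\rho\to S^{\rho\otimes\mathbb C}$. We have $(\Ind_{C_w}^{S^1}X)^{hS^1}\simeq\Sigma X^{hC_w}$. So, by the Thom isomorphism, the composite acts on homotopy fixed points as multiplication by the Euler class
\[e_w=\prod_{i=1}^{w-1}[i](t)\quad\text{on}\quad\pi_0F^{hC_w}=\pi_0F[[t]]/[w](t).\]
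The source is a torsion module, and the map factors through $\pi_*V^{hS^1}$. Hence $[w](t)$ divides $g\,e_w$ for every $w=p^k$.

If $F=E/\mathfrak m$, the series $[i](t)$ has $t$-adic valuation $p^{nv_p(i)}$. Since $n\geq2$, the valuation of $e_w$ is
\[\sum_{j=1}^k(p^j-p^{j-1})\,p^{n(k-j)}\ \leq\ w^n\Big(1-\frac1p\Big)\sum_{j\geq1}p^{-j}\ =\ \frac{w^n}{p}.\]
So $g$ has valuation at least $w^n(1-1/p)$ for all $k$, which is absurd.

If $F=KU^\wedge_p$, we may take $[i](t)=(1+t)^i-1$. For a primitive $w$-th root of unity $\zeta$, the series $[w](t)$ vanishes at $\zeta-1$ and $e_w$ does not. So $g$ has infinitely many zeros in the open unit disc, contradicting Weierstrass preparation.
\end{proof}

\begin{proof}[Proof of the Theorem, case (b)]
Suppose that $\Mot_R\otimes\Mod_F$ is compactly generated. By base change, $\U(\overline P)\otimes F$ is a filtered colimit of compact objects in $\Mot_E\otimes\Mod_F$. As $\one\otimes F$ is compact, there are a compact $M$, maps
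\[\eta':\one\otimes F\to Y\otimes M,\qquad h:M\to\U(\overline P)\otimes F,\]
and a homotopy $(\mathrm{id}\otimes h)\eta'\simeq\eta\otimes F$. By Lemma~\ref{lm:trace}, such data make $\U(f)\otimes F$ factor through $M$.

If $n\geq2$, apply $\HH(-/E)$ and extend scalars along $E\otimes F\to F$. By Theorem~\ref{thm:efimov}(1), the image of $M$ is a perfect $F$-module with $S^1$-action. This contradicts Proposition~\ref{prop:euler}.

If $n=0$, we have $E=KU\otimes\kappa$. Write $\kappa$ as a filtered colimit of compact connective $\E_\infty$-rings $B$. By Theorem~\ref{thm:efimov}(3), $\Mot_E\otimes\Mod_\Q$ is the filtered colimit of the dualizable categories $\Mot_{KU\otimes B}[1/m]$. Compact objects commute with such colimits \cite[Proposition 2.50]{Dbl}; see also \cite[Corollary 1.3]{ramzi}. All the maps in our data have compact source, so the data descend to some pair $(B,m)$.

The image of $\pi_0B$ in $\kappa$ is a finitely generated domain of characteristic $0$. It maps to a number field, and hence to $\Z_p$ for infinitely many primes $p\nmid m$. The ring $B$ is a retract of an $\E_\infty$-ring with finitely many cells, and $\Sph^\wedge_p\to\Z_p$ is $(2p-3)$-connective. For large such $p$ the map $B\to\Z_p$ therefore lifts, cell by cell, to $\Sph^\wedge_p$. Base change along $KU\otimes B\to KU^\wedge_p$ and apply $\HH(-/KU^\wedge_p)$. This again contradicts Proposition~\ref{prop:euler}.
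\end{proof}

\begin{proof}[Proof of the Corollary]
The functor $\THH\otimes\cC:\Mot\otimes\cC\to\cC$ is an essentially surjective internal left adjoint. So if $\Mot\otimes\cC$ is compactly generated, then so is $\cC$. We may therefore assume throughout that the coefficients are compactly generated.

Suppose that $K(\Z)\otimes\cC\neq0$, and choose a compact $c$ with $K(\Z)\otimes\End(c)\neq0$. By the nilpotence theorem \cite{HS}, this ring has nonzero $K(n)$-homology for some prime $p$ and some $0\leq n\leq\infty$. By \cite{mitchell}, $n\in\{0,1,\infty\}$. For these $n$ and any prime $\ell\neq p$ we have $K(n)\otimes K(\mathbb F_\ell)\neq0$, since $K(\mathbb F_\ell)$ has ring maps to $\Z$ and to $ku^\wedge_p$. The K\"unneth formula gives $K(\mathbb F_\ell)\otimes c\neq0$. Case (a), with $O=\Z_{(\ell)}$, now applies to both $R=\Sph$ and $R=\Z$.

This proves (2). The rings $\Lambda$ listed there satisfy $\Z\otimes\Lambda\neq0$ (by \cite{MNN} in the $\E_\infty$ case), and hence $K(\Z)\otimes\Lambda\neq0$. It also proves (3), because $\Mot_\Z$ is $K(\Z)$-linear, so that $K(\Z)\otimes\cC=0$ implies $\Mot_\Z\otimes\cC=0$.

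For (1), choose a nonzero compact $c\in\Sp_X$, and $p$ and $n$ with $K(n)\otimes\End(c)\neq0$. If $n\in\{0,1,\infty\}$ we conclude as before. Otherwise let $F=E/\mathfrak m$ have height $n$. Since $K(n)\otimes c\neq0$ in $\Sp_X$, we have $K(n)\otimes X\neq0$. By the K\"unneth formula every $X$-acyclic spectrum is $F$-acyclic, so $\Sp_X\otimes\Mod_F\simeq\Mod_F$. Compact generation of $\Mot\otimes\Sp_X$ would then imply that of $\Mot\otimes\Mod_F$, which case (b) rules out.
\end{proof}

\end{document}
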